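\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\C{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\FF{\mathcal{FF}}
\newcommand\bY{\mathbf Y}
\newcommand\bdy\partial
\newcommand\inv{{-1}}

\title{Projection systems and 2nd bounded cohomology\\ of subgroups of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Handel and Mosher that a subgroup $\Gamma<\Out(F_n)$ is virtually abelian unless $\ell^1$ embeds in $H^2_b(\Gamma;\R)$. Finite generation is not assumed. The proof produces a single element with large projections, using either Whitehead graphs or the Hilbert basis theorem, and then builds quasimorphisms by counting ascents in sequences of projection distances.
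\end{abstract}

\section{Introduction}

Brooks showed that a nonabelian free group has infinite dimensional second bounded cohomology by counting subwords \cite{Brooks}. Epstein and Fujiwara carried his count over to groups acting properly on hyperbolic spaces \cite{EF,Fuj}. Bestvina and Fujiwara then weakened properness to the WPD property, and proved that subgroups of mapping class groups obey the \emph{$H^2_b$-alternative}: the subgroup is virtually abelian, or else $\ell^1$ embeds linearly in its second bounded cohomology \cite{BFu}.

In $\Out(F_n)$, subgroups containing a fully irreducible element were treated by Bestvina and Feighn \cite{BFe10}. Handel and Mosher proved the alternative for all finitely generated subgroups. Their proof takes three papers: one on subgroups with infinitely many attracting laminations \cite{HMI}, one on the remaining subgroups \cite{HMII}, and one on the weaker property WWPD and the passage from a finite index subgroup to the whole group \cite{HMW}. We reprove their theorem without using any result of those papers, and without the finite generation hypothesis.

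\begin{theoremA}
For every subgroup $\Gamma<\Out(F_n)$, either $\Gamma$ is virtually abelian or there is a bounded linear injection $\ell^1\hookrightarrow H^2_b(\Gamma;\R)$.
\end{theoremA}

Theorem~A follows from Theorems~B, C and~D below by induction on rank. Their statements need two definitions.

\smallskip\textbf{Projection systems.}
The following axioms are due to Bestvina, Bromberg and Fujiwara \cite{BBF}. A \emph{projection system} for a group $H$ is an $H$-set $\bY$ with an $H$-invariant family of functions $d_Y\colon(\bY-\{Y\})^2\to[0,\infty)$, $Y\in\bY$. Each $d_Y$ is symmetric and satisfies the triangle inequality, and for some constant $\kappa>0$ we have:
\begin{itemize}
\item[(P0)] $d_Y(X,X)\le\kappa$.
\item[(P1)] If $d_Y(X,Z)>\kappa$ then $d_X(Y,Z)\le\kappa$.
\item[(P2)] For all $X,Z$ there are only finitely many $Y$ with $d_Y(X,Z)>\kappa$.
\end{itemize}

\smallskip\textbf{The twisting property.}
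An element $a\in H$ \emph{twists about} $Y\in\bY$ if $aY=Y$ and $d_Y(Z,a^kZ)$ grows linearly in $k$ for some, hence every, $Z\neq Y$. The group $H$ has the \emph{twisting property} if, in some projection system, there is a $Y$ such that one element $a\in H$ twists about $Y$ and another element $b\in H$ moves $Y$. The orbit of $Y$ is then infinite, since it contains all the $a^kbY$. The property therefore passes to finite index subgroups. It also passes from a quotient of $H$ to~$H$.

\begin{theoremB}
If a finite index subgroup of a group $\Gamma$ has the twisting property, then there is a bounded linear injection $\ell^1\hookrightarrow H^2_b(\Gamma;\R)$.
\end{theoremB}

\begin{theoremC}
A subgroup of $\Aut(F_n)$ which contains two noncommuting inner automorphisms has the twisting property.
\end{theoremC}

The last theorem concerns the free factor graph $\FF$ relative to a free factor system $\A$, reviewed in Section~\ref{SecFF}.

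\begin{theoremD}
Let $\A$ be a nonsporadic free factor system and let $\Gamma<\Out(F_n,\A)$. Suppose that $\phi\in\Gamma$ is loxodromic on $\FF$ and restricts trivially to $\Out(A)$ for each $[A]\in\A$. If $\Gamma$ does not preserve the pair of fixed points of $\phi$ in $\bdy\FF$, then $\Gamma$ has the twisting property.
\end{theoremD}

\subsection*{Methods of proof, and relation to earlier work}

Theorem~B takes the place of the Global WWPD Theorem of \cite{HMW}. That theorem requires a free group which behaves well under every conjugate of the given action, and finding one takes a simultaneous ping-pong argument in \cite{HMI}. We need just one element and one action. Our quasimorphisms count ascents minus descents in a sequence of large projection distances. They are relatives of those of Brooks and of Hull and Osin \cite{HO}. Their advantage is that, on suitable test elements, each conjugate action contributes $2$ or $0$ in the limit, so the contributions cannot cancel.

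Theorem~C, together with a lemma on tree stabilizers, takes the place of \cite{HMII}. Genevois and Horbez \cite{GeH} built a projection system for $\Aut(F_n)$ from the automorphic images of an axis, using a property they call persistence of long intersections. They obtain it by a limiting argument, for elements that are hyperbolic in every small $\R$-tree. Our subgroup need not contain such an element, and we get persistence instead from Whitehead's cut vertex argument \cite{Wh,St}. That argument was used to project to an axis by Bestvina, Bridson and Wade \cite{BBW}.

Theorem~D corresponds to the WWPD Construction Theorem of \cite{HMI}, from which we borrow both the hypothesis of trivial restrictions and the idea of meeting it inside a normal subgroup. Handel and Mosher work in the free splitting complex and analyze leaves of laminations using train tracks. We observe that trivial restrictions make ``$\theta$ moves the $k^{\text{th}}$ point of the axis a bounded amount'' a Zariski closed condition on $\theta$. Finitely many of these conditions therefore imply all of them. The underlying principle is the equational Noetherianity of free groups \cite{Guba}.

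The results we import are listed in Section~\ref{SecBack}. The most substantial is the structure theory of relative free factor graphs due to Guirardel and Horbez \cite{GH19,GH22}. It plays the role that subgroup decomposition theory \cite{HMS} plays in \cite{HMI}, and it makes no assertion about discontinuity of actions or about bounded cohomology.

\subsection*{Outline of the logic}

\noindent$\bullet$ Section~\ref{SecReduce}: Theorems B, C and D imply Theorem A.

\noindent$\bullet$ Sections~\ref{SecB}, \ref{SecC} and \ref{SecD}: proofs of Theorems B, C and D. These three sections are independent of one another.

\section{Background material}\label{SecBack}

\subsection{Bounded cohomology}\label{SecQM}

A function $f\colon H\to\R$ is a \emph{quasimorphism} if $\delta f(g,h)=f(g)+f(h)-f(gh)$ is bounded. Its \emph{homogenization} $h\mapsto\lim f(h^k)/k$ is a conjugation invariant quasimorphism within $\|\delta f\|_\infty$ of $f$. For homogeneous $f$, the class $[\delta f]\in H^2_b(H;\R)$ vanishes only if $\delta f=0$. If $N\triangleleft\Gamma$ has finite index, then restriction identifies $H^2_b(\Gamma;\R)$ with the $\Gamma$-invariant subspace of $H^2_b(N;\R)$ \cite{Monod}.

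Finally, $H^2_b(\Gamma;\R)$ is a Banach space \cite{MM}. If it has infinite dimension, then sending the standard basis of $\ell^1$ to a normalized basic sequence gives a bounded linear injection.

\subsection{Ordering large projections}

Given a projection system, put $\bY_K(X,Z)=\{Y\ne X,Z\mid d_Y(X,Z)>K\}$.

\begin{fact}[{\cite[Theorem 4.1, Proposition 2.3, Lemmas 2.4 and 3.6]{BBFS}}]\label{FactOrder}
The functions $d_Y$ can be changed by a uniformly bounded amount, in a canonical and hence invariant way, to give a projection system, with a new constant $\kappa$, in which the following hold for all $K>2\kappa$.
\begin{enumerate}
\item\label{Ord} For $X\neq Z$ the set $\bY_K(X,Z)\cup\{X,Z\}$ has a natural total order running from $X$ to $Z$, which is reversed when $X$ and $Z$ are exchanged. If $Y_0<Y_1<Y_2$ then $d_{Y_1}(Y_0,Y_2)=d_{Y_1}(X,Z)$.
\item\label{Loc} If consecutive terms of $W_0,\dots,W_k$ are distinct and $d_{W_i}(W_{i-1},W_{i+1})>K$ for $0<i<k$, then $W_1<\dots<W_{k-1}$ are elements of $\bY_K(W_0,W_k)$.
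\item\label{Tri} For any $W$, the ordered set $\bY_K(X,Z)$ consists of an initial segment of $\bY_K(X,W)$, then at most two elements, then a terminal segment of $\bY_K(W,Z)$.
\end{enumerate}
\end{fact}

\subsection{Trees and relative free factor graphs}\label{SecFF}

Let $n\ge2$. Actions of $F_n$ on $\R$-trees are isometric, minimal and nontrivial, and $\|g\|_T$ denotes translation length. The action of $\Out(F_n)$ on trees satisfies $\|\theta(g)\|_{\theta T}=\|g\|_T$. A \emph{direction} at $x\in T$ is a component of $T-\{x\}$, and $x$ is a \emph{branch point} if it has at least three directions.

\begin{fact}[{\cite[Theorem III.2]{GaL}}]\label{FactGL}
If $T$ has trivial arc stabilizers, then there are finitely many $F_n$-orbits of directions at branch points, and every point stabilizer has rank less than $n$.
\end{fact}

A decomposition $F_n=A_1*\dots*A_p*\langle t_1,\dots,t_r\rangle$ with each $A_i$ a nontrivial proper subgroup determines a \emph{proper free factor system} $\A=\{[A_1],\dots,[A_p]\}$, possibly empty. Chains of such systems have bounded length. The group $\Out(F_n,\A)$ consists of the outer automorphisms fixing each $[A_i]$, and it has a restriction homomorphism to each $\Out(A_i)$. The system is \emph{sporadic} if $(p,r)$ is $(2,0)$ or $(1,1)$. In that case $\Out(F_n,\A)$ preserves a one-edge free splitting, namely the unique one whose vertex stabilizers are the conjugates of the $A_i$.

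Suppose that $\A$ is nonsporadic. A free splitting is \emph{relative to $\A$} if each $A_i$ is elliptic in it. An element is \emph{peripheral} if it is conjugate into some $A_i$, and \emph{simple} if it is elliptic in some relative free splitting. The graph $\FF$ has the relative free splittings as vertices, two being adjacent if they have a common refinement or a common nonperipheral elliptic element.

Let $\cO$ be the space of metric relative free splittings in which only peripheral elements are elliptic. Any two trees in $\cO$ have bi-Lipschitz equivalent length functions. Forgetting the metric maps $\cO$ to $\FF$. The closure $\overline\cO$ among $\R$-trees is compact modulo scaling, and translation lengths are continuous on it.

Certain trees in $\overline\cO$ are called \emph{arational}, and each of these represents a point of $\bdy\FF$. An arational tree has dense orbits, trivial arc stabilizers, and nonperipheral elements of arbitrarily small translation length \cite{GH19}. Beyond this we use only the following.

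\begin{fact}\label{FactFF} Let $\A$ be nonsporadic and let $\Gamma<\Out(F_n,\A)$.
\begin{enumerate}
\item\label{Hyp} $\FF$ is hyperbolic \cite{BFe14,HMR}, \cite[Proposition 2.11]{GH22}.
\item\label{Bdd} If $\Gamma$ has bounded orbits in $\FF$, then some proper free factor system strictly larger than $\A$ has finite $\Gamma$-orbit \cite[Proposition 5.1]{GH22}.
\item\label{Bdy} If $T_i\in\cO$ converges to $T$ in $\overline\cO$, and its image in $\FF$ converges to $\xi\in\bdy\FF$, then $T$ is arational and represents $\xi$ \cite[Theorem 3]{GH22}.
\item\label{Fix} If $\Gamma$ has a finite orbit in $\bdy\FF$, then $\Gamma$ virtually preserves the homothety class of an arational tree \cite[Proposition 13.5]{GH19}, \cite[Proposition 2.2]{HW}.
\item\label{Dual} Let $T_i,T'_i\in\cO$ converge to arational trees $T,T'$. If there are simple nonperipheral elements $g_i$ with $\|g_i\|_{T_i}\to0$ and $\|g_i\|_{T'_i}\to0$, then $T$ and $T'$ represent the same point of $\bdy\FF$ \cite[Proposition 4.26, Theorem 13.1]{GH19}; see \cite[Section 8.1]{GHL} for this formulation.
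\end{enumerate}
\end{fact}

\begin{fact}[\cite{BFH,Ali}]\label{FactSolv}
Solvable subgroups of $\Out(F_n)$ are virtually abelian.
\end{fact}

\section{Reducing Theorem A to Theorems B, C and D}\label{SecReduce}

\subsection{Stabilizers of trees}

The next lemma is a weak form of a theorem of Guirardel and Levitt, which Horbez used in a similar induction \cite[Theorem 3.2]{Hor}. We prove what we need.

\begin{lemma}\label{LemTree}
Suppose that $\Gamma<\Out(F_n)$ preserves the homothety class of an $\R$-tree $T$ with trivial arc stabilizers. Then a finite index subgroup of $\Gamma$ has a homomorphism with solvable kernel to a finite product of groups $\Aut(F_k)$ with $k<n$.
\end{lemma}

\begin{proof}
The preimage of $\Gamma$ in $\Aut(F_n)$ acts on $T$ by homotheties, extending the action of the inner automorphism group $F_n$. An isometry which fixes a direction fixes an initial arc of it, so $F_n$ acts freely on directions.

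By Fact~\ref{FactGL} we may pass to finite index and assume that each $F_n$-orbit of directions at branch points is preserved. Let $d$ be a direction at a branch point $x$, and let $G_x<F_n$ be the stabilizer of $x$. Each $\theta\in\Gamma$ has a unique representative $\theta_d$ that fixes $d$, and restricting $\theta_d$ to $G_x$ defines a homomorphism $\Gamma\to\Aut(G_x)$. Its kernel depends only on the orbit of $d$, and $G_x$ has rank less than $n$.

Let $K$ be the intersection of these finitely many kernels with the kernel of the homothety ratio $\Gamma\to\R_{>0}$. It suffices to show that $K$ is abelian. Let $d,d'$ be directions at the same branch point $x$. For $\theta\in K$, both $\theta_d$ and $\theta_{d'}$ fix $x$ and act trivially on $G_x$. Hence $\theta_d^\inv\theta^{\vphantom{1}}_{d'}$ lies in the center of $G_x$, and it depends homomorphically on $\theta$. So for $\theta\in[K,K]$ we have $\theta_d=\theta_{d'}$ for all such pairs $d,d'$.

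Fix $\theta\in[K,K]$ and one direction $d$ at a branch point. Whenever the isometry $\theta_d$ fixes one direction at a point, it fixes every direction at that point. At branch points we have just shown this, and other points have at most two directions. The fixed set of $\theta_d$ is thus a nondegenerate closed subtree containing an initial arc of every direction at each of its points. It is therefore all of $T$. Since $F_n$ acts faithfully, $\theta_d$ is the identity automorphism.
\end{proof}

\subsection{Proof that Theorems B, C and D imply Theorem A}

By Theorem~B and Fact~\ref{FactSolv}, it is enough to prove:
\begin{itemize}
\item[$(*)_n$] Each subgroup of $\Out(F_n)$ or of $\Aut(F_n)$ is virtually solvable or has a finite index subgroup with the twisting property.
\end{itemize}
This is trivial for $n\le1$. Let $n\ge2$ and assume $(*)_k$ for all $k<n$. Suppose that no finite index subgroup of $\Gamma$ has the twisting property. We must show that $\Gamma$ is virtually solvable. The supposition is inherited by quotients and by finite index subgroups, and virtual solvability is closed under extensions.

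First let $\Gamma<\Out(F_n)$. Choose $\A$ maximal among proper free factor systems with finite $\Gamma$-orbit, and pass to finite index so that $\Gamma<\Out(F_n,\A)$.

\smallskip\textbf{Case 1: $\A$ is sporadic, or $\Gamma$ has a finite orbit in $\bdy\FF$.}
Then $\Gamma$ virtually preserves the homothety class of a free splitting or, by Fact~\ref{FactFF}\,(\ref{Fix}), of an arational tree. Lemma~\ref{LemTree} applies. By induction the image in each factor $\Aut(F_k)$ is virtually solvable, and hence so is $\Gamma$.

\smallskip\textbf{Case 2: $\A$ is nonsporadic, and $\Gamma$ has no finite orbit in $\bdy\FF$.}
The orbits of $\Gamma$ in $\FF$ are unbounded, by Fact~\ref{FactFF}\,(\ref{Bdd}) and maximality of $\A$. By the classification of actions on hyperbolic spaces \cite[Section 8.2]{Gro}, $\Gamma$ contains a rank two free group $E$ whose nontrivial elements are all loxodromic. By induction the image of $\Gamma$ in $\prod_i\Out(A_i)$ is virtually solvable, so some nontrivial $\phi\in E$ has trivial restrictions. By Theorem~D the group $\Gamma$ has the twisting property. So this case does not occur.

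\smallskip
Now let $\Gamma<\Aut(F_n)$. Its image in $\Out(F_n)$ is virtually solvable by what we have just proved, and its subgroup of inner automorphisms is abelian by Theorem~C. Hence $\Gamma$ is virtually solvable. \qed

\section{Proof of Theorem B}\label{SecB}

Let $N\triangleleft\Gamma$ be a finite index normal subgroup with the twisting property. We assume that its projection system $\bY$ has been modified as in Fact~\ref{FactOrder}, which does not affect twisting.

\subsection{Counting ascents}

Fix $K>2\kappa$. Write $\bY_K(X,Z)=\{Y_1<\dots<Y_k\}$, call $s_i=d_{Y_i}(X,Z)$ the \emph{weight} of $Y_i$, and define
$$q_K(X,Z)=\sum_{i=1}^{k-1}\sign(s_{i+1}-s_i).$$
This function is $N$-invariant and antisymmetric, and $q_K(X,X)=0$.

\begin{lemma}\label{LemQC}
$|q_K(X,Z)+q_K(Z,W)+q_K(W,X)|\le15$.
\end{lemma}

\begin{proof}
We may assume that $X,Z,W$ are distinct. Regard the three sets $\bY_K$ as the sides of a triangle. At each corner take the longest common initial segment of the two sides starting there. By Fact~\ref{FactOrder}\,(\ref{Tri}), the two segments lying in one side omit at most two of its terms.

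These two segments share at most one term. For if $V<V'$ held in both $\bY_K(X,W)$ and $\bY_K(W,Z)$, then Fact~\ref{FactOrder}\,(\ref{Ord}) would give $d_{V'}(V,W)>K$ and $d_V(W,V')>K$, contrary to (P1).

Delete the last term of each segment, and call the remainder a \emph{leg}. The two legs in a side are disjoint and omit at most four terms. A term of a leg has the same neighbors in both sides containing that leg, hence the same weight by Fact~\ref{FactOrder}\,(\ref{Ord}). Each leg is traversed once in each direction, so its contributions cancel. At most five summands remain on each side.
\end{proof}

Thus $h\mapsto q_K(X,hX)$ is a quasimorphism on $N$ of defect at most $15$. Let $f_K$ be its homogenization. By Lemma~\ref{LemQC}, $f_K$ does not depend on $X$. In particular $f_K(h)=0$ if $h$ fixes an element of $\bY$.

\subsection{Growth of projections}

For a finite set $x\subset\bY$, write $\diam_V(x)$ for the $d_V$-diameter of $x-\{V\}$. Fix a set $x\subset\bY$ with two elements, so that $hx-\{V\}$ is never empty, and put
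$$\nu(h)=\sup_{V\in\bY}\diam_V(x\cup hx).$$
This is finite by (P2). It satisfies $\nu(h^\inv)=\nu(h)$ and $\nu(gh)\le\nu(g)+\nu(h)$, so $\tau(h)=\lim\nu(h^k)/k$ exists. If $k\nu(h)\le K$ and $X\in x$, then $\bY_K(X,h^kX)$ is empty, and so $|f_K(h)|\le15/k$. It follows that for any sequences $h_m\in N$ and $K_m\to\infty$,
\begin{equation}\label{EqSmall}
\nu(h_m)=o(K_m)\quad\Longrightarrow\quad f_{K_m}(h_m)\to0.
\end{equation}

\begin{lemma}\label{LemGrowth}
If $\tau(h)>0$ then $h$ twists about a unique $W\in\bY$, and
$$d_W(X,h^kZ)=\tau(h)|k|+o(|k|)\qquad\text{for all } X,Z\ne W.$$
\end{lemma}

\begin{proof}
Suppose that $hV\ne V$. Each set $x_i=(h^{i-1}x\cup h^ix)-\{V\}$ has $d_V$-diameter at most $\nu(h)$. Choose $X\in h^ix-\{V\}$. Either $d_V(X,hV)\le\kappa$, or (P1) gives $d_{hV}(X,V)\le\kappa$, that is, $d_V(h^\inv X,h^\inv V)\le\kappa$. So $x_i$ lies within $\nu(h)+\kappa$ of $hV$ or of $h^\inv V$. Consecutive sets $x_i$ intersect, so their union has diameter at most $4(\nu(h)+\kappa)$. Since $\nu(h^k)$ is unbounded, $h$ must fix some $W$.

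For every $V\ne W$ we then have
$$\diam_V(x\cup h^kx)\le\diam_V(x\cup\{W\})+\diam_{h^{-k}V}(x\cup\{W\}),$$
which by (P2) is bounded independently of $V$ and $k$. Hence $\nu(h^k)=d_W(X,h^kZ)+O(1)$, and $h$ twists about $W$ alone.
\end{proof}

\subsection{The test elements}

For $a,b\in N$ and $m\ge1$ put
$$g_m(a,b)=a^m\,b\;a^{2m}\,b^\inv\;a^{3m}\,b\;a^{-6m}\,b^\inv.$$

\begin{lemma}\label{LemTest}
Let $\epsilon>0$, and suppose that $\tau(a)=0$ or $\tau(a)>\epsilon$. As $m\to\infty$, the number $f_{\epsilon m}(g_m(a,b))$ tends to $2$ if $a$ twists about some $W$ with $bW\ne W$, and tends to $0$ otherwise.
\end{lemma}

\begin{proof}
Write $g=g_m(a,b)$ and $K=\epsilon m$. If $\tau(a)=0$ then $a$ twists about nothing and $\nu(g)=o(m)$, so (\ref{EqSmall}) applies. Otherwise let $W$ be given by Lemma~\ref{LemGrowth}. If $bW=W$ then $g$ fixes $W$, and $f_K(g)=0$.

Suppose that $bW\ne W$. Write $g^k=a^{e_1}b_1\cdots a^{e_{4k}}b_{4k}$ with $b_i=b^{\pm1}$, and put $W_i=a^{e_1}b_1\cdots a^{e_i}b_iW$. Each pair $(W_i,W_{i+1})$ is a translate of $(W,b^{\pm1}W)$. So for large $m$ every set $\bY_K(W_i,W_{i+1})$ is empty, while
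$$d_{W_i}(W_{i-1},W_{i+1})=d_W(b_i^\inv W,\,a^{e_{i+1}}b_{i+1}W)=\tau(a)|e_{i+1}|+o(m)>K.$$
By Fact~\ref{FactOrder}\,(\ref{Loc}), $W_1<\dots<W_{4k-1}$ lie in $\bY_K(W,g^kW)$. By Fact~\ref{FactOrder}\,(\ref{Ord}) there are no other terms, and the displayed numbers are the weights. Up to small errors these repeat the pattern $1,2,3,6$ scaled by $\tau(a)m$. Each period has three ascents and one descent, so $f_K(g)=2$.
\end{proof}

\subsection{Summing over conjugates}

Choose $a,b\in N$ as in the twisting property, so $\tau(a)>0$. Choose coset representatives $\gamma_1=1,\gamma_2,\dots,\gamma_s$ of $N$ in $\Gamma$, and choose $\epsilon>0$ smaller than every nonzero $\tau(\gamma_ia\gamma_i^\inv)$. For large $m$,
$$Q_m(h)=\sum_{i=1}^s f_{\epsilon m}(\gamma_ih\gamma_i^\inv)$$
is a $\Gamma$-invariant homogeneous quasimorphism on $N$. By (\ref{EqSmall}), $Q_m\to0$ pointwise. Applying Lemma~\ref{LemTest} to each pair $\gamma_ia\gamma_i^\inv$, $\gamma_ib\gamma_i^\inv$ gives
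$$\lim_{m\to\infty}Q_m(g_m(a,b))\ge2.$$
The values of $Q_m$ on the eight syllables of $g_m(a,b)$ sum to zero, by homogeneity. Hence $Q_m(g_m(a,b))\le7\|\delta Q_m\|_\infty$.

So the functions $\delta Q_m$ tend to zero pointwise but not uniformly, and they must span an infinite dimensional space. By Section~\ref{SecQM} their classes span an infinite dimensional subspace of $H^2_b(N;\R)^\Gamma\cong H^2_b(\Gamma;\R)$, and Theorem~B follows. \qed

\section{Proof of Theorem C}\label{SecC}

\subsection{Whitehead graphs and persistence of overlaps}

Let $F$ be a free group of finite rank at least $2$, and let $T$ be the Cayley tree of a basis. The directions at each vertex are labelled by the \emph{letters}, meaning the basis elements and their inverses. The \emph{Whitehead graph} of $u\ne1$ has the letters as vertices, two being adjacent if the axis of $u$ uses those two directions at some vertex. We say that $u$ is \emph{$2$-connected in $T$} if this graph is connected and remains so when any one vertex is removed.

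The first lemma is the subgroup version of Whitehead's classical argument \cite{Wh,Ger,St}.

\begin{lemma}\label{LemWh}
If $H<F$ lies in no proper free factor, then some $w\in H$ is $2$-connected in some Cayley tree.
\end{lemma}

\begin{proof}
We may assume that $H$ is finitely generated, by passing to a finitely generated subgroup for which the smallest free factor containing it has maximal rank. Choose $T$ so that the quotient $\Delta$ of the minimal subtree of $H$ has as few edges as possible. Every letter occurs in $\Delta$. Since $\Delta$ is connected and has no vertex of valence one, some circuit in $\Delta$ crosses every turn. Let $w\in H$ represent it. Two letters are then adjacent in the Whitehead graph of $w$ exactly when they occur at a common vertex of $\Delta$.

Suppose that $w$ is not $2$-connected. Then there are a letter $x$ and a set $P$ of letters other than $x^{\pm1}$, such that $x$ is the one and only letter outside $P$ that is adjacent to $P$. Indeed, if the Whitehead graph is connected, let $x$ be a cut vertex and let $P$ be a complementary component missing $x^\inv$. If it is disconnected then, since $\Delta$ is connected, some component contains a letter $x$ but not $x^\inv$. Let $P$ be the rest of that component.

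Mark those vertices of $\Delta$ at which a letter of $P$ occurs. All letters at a marked vertex lie in $P\cup\{x\}$, and $x$ occurs at some marked vertex. Let $\chi$ be the indicator function of $P$. Let $\alpha\in\Aut(F)$ fix $x$ and send each letter $y\ne x^{\pm1}$ to $x^{\chi(y)}\,y\,x^{-\chi(y^\inv)}$.

Apply $\alpha$ to the labels of $\Delta$. Then at each marked vertex multiply outgoing labels by $x^\inv$ on the left, and correspondingly incoming labels by $x$ on the right. The result represents a conjugate of $\alpha(H)$. Every edge has regained its old label, except that the $x$-edges leaving marked vertices now have trivial label. Collapsing those edges contradicts the minimality of $\Delta$.
\end{proof}

Consider a maximal cyclic subgroup $Y=\langle u\rangle$ with endpoint pair $\bdy Y\subset\bdy F$. For $\xi,\eta\in\bdy F-\bdy Y$, let $o^T_Y(\xi,\eta)$ be the distance between the projections of $\xi$ and $\eta$ to the axis of $u$ in $T$, divided by $\|u\|_T$. This is a pseudometric. It measures, in periods of $u$, the overlap of the line $(\xi,\eta)$ with the axis.

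\begin{lemma}\label{LemPersist}
If $u$ is $2$-connected in $T$, then $o^T_Y\le o^{T'}_Y+2$ for every Cayley tree $T'$.
\end{lemma}

\begin{proof}
An edge of $T'$ divides $\bdy F$ into two nonempty clopen sets, which we color black and white. Fix a root in $T$. By compactness only finitely many vertices of $T$ have ends of both colors beyond them, and the root is one of these. Let $v$ be one farthest from the root. Each direction at $v$ pointing away from the root contains ends of one color only, and both colors occur. There is at most one other direction at $v$. By $2$-connectivity, some translate of the axis of $u$ passes through $v$ from a black direction to a white one.

After translating, we have a vertex $v$ on the axis of $u$ in $T$, and an edge $e$ of $T'$, such that every line following the axis through $v$ in $T$ crosses $e$ in $T'$. In particular $e$ lies on the axis of $u$ in $T'$. The same holds for each pair $u^jv$, $u^je$.

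If $o^T_Y(\xi,\eta)=s$, then $(\xi,\eta)$ follows the axis through at least $s-1$ of the vertices $u^jv$. In $T'$ it crosses the corresponding edges $u^je$, which span at least $s-2$ periods.
\end{proof}

\subsection{The projection system}

Let $\Gamma<\Aut(F_n)$ be as in Theorem~C, and let $H<F_n$ be its nonabelian subgroup of inner automorphisms. The smallest free factor $F$ containing $H$ is $\Gamma$-invariant. By Lemma~\ref{LemWh}, some $w\in H$ is $2$-connected in a Cayley tree $T_0$ of $F$. Put $L=\|w\|_{T_0}$.

Say that a Cayley tree $T$ of $F$ is \emph{adapted} to a maximal cyclic subgroup $Y=\langle u\rangle$ if $u$ is $2$-connected in $T$ and $\|u\|_T\le L$. Let $\bY$ be the set of those $Y$ having an adapted tree. Let $\rho_Y$ be the supremum of the pseudometrics $o^T_Y$ over all adapted $T$. By Lemma~\ref{LemPersist},
\begin{equation}\label{EqRho}
o^T_Y\le\rho_Y\le o^{T'}_Y+2\qquad\text{for $T$ adapted to $Y$ and $T'$ arbitrary.}
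\end{equation}
Define $d_Y(X,Z)$ to be the $\rho_Y$-diameter of $\bdy X\cup\bdy Z$. These functions are $\Aut(F)$-invariant and symmetric, and they satisfy the triangle inequality.

We check the axioms with $C=L+3$ and $\kappa=2C+5$. Write $X=\langle x\rangle$, $Y=\langle u\rangle$, $Z=\langle z\rangle$. Recall that in any Cayley tree, the axes of two noncommuting elements overlap in less than the sum of their translation lengths.

\smallskip\textbf{(P0).} In a tree adapted to $X$, the axes of $x$ and $u$ overlap in at most $L+1$ periods of $u$. By (\ref{EqRho}), $d_Y(X,X)\le C$.

\smallskip\textbf{(P1).} Suppose that $d_Y(X,Z)>\kappa$, and work in a tree adapted to $Y$. The axes of $x$ and $z$ project to segments $I_X,I_Z$ of the axis of $u$. By (\ref{EqRho}) each is at most $C$ periods long and their union has diameter more than $2C$ periods, so they are disjoint.

Let $\xi\in\bdy Y$ be the end lying beyond $I_Z$ as seen from $I_X$, and let $\eta\in\bdy Z$. The line $(\xi,\eta)$ projects outside $I_X$, so it misses the axis of $x$. By (\ref{EqRho}), $\rho_X(\xi,\eta)\le2$. Hence $d_X(Y,Z)\le2C+2$.

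\smallskip\textbf{(P2).} Fix $X\ne Z$ and work in $T_0$. Choose a finite subtree $J$ meeting the axes of $x$ and $z$, large enough that the four rays of these axes lie in distinct components of $T_0-J$. Suppose that $d_Y(X,Z)>\kappa$. For all $\xi\in\bdy X$ and $\eta\in\bdy Z$ we have $\rho_Y(\xi,\eta)>5$, so $(\xi,\eta)$ overlaps the axis of $u$ in more than three periods.

The axis of $u$ meets all four of these lines, so it meets $J$. Moreover
$$3\|u\|\le(\|x\|+\|u\|)+\diam J+(\|z\|+\|u\|),$$
which bounds $\|u\|$. Thus $u$ moves a vertex of $J$ a bounded distance, and there are finitely many such $u$.

\smallskip
Finally, let $Y\in\bY$ be the maximal cyclic subgroup containing $w$. Since $\rho_Y(\xi,w^k\xi)\ge o^{T_0}_Y(\xi,w^k\xi)\ge k$, conjugation by $w$ twists about $Y$. The normalizer of $Y$ in $F$ is $Y$ itself, so some element of the nonabelian group $H$ moves $Y$. \qed

\section{Proof of Theorem D}\label{SecD}

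\subsection{Setting up the proof}

Write $F_n=A_1*\dots*A_p*\langle t_1,\dots,t_r\rangle$. In this section a \emph{letter} is some $t_j^{\pm1}$ or an element of some $A_i$. Consider the graph of groups with a central vertex having trivial group, $r$ loops of length $1$ at that vertex, and $p$ edges of length $\frac12$ joining it to vertices with groups $A_i$. Let $S\in\cO$ be its Bass--Serre tree, and let $v\in S$ be the standard lift of the central vertex. Then $d(v,gv)$ is the least number of letters needed to write $g$. For nonperipheral $g$, the length $\|g\|_S\ge1$ is the number of letters in a cyclically reduced form of $g$.

Let $B$ be a basis of $F_n$ made of the $t_j$ and bases of the $A_i$, and let $\C$ be the set of products of one or two elements of $B$. Because $\A$ is nonsporadic, $\C$ contains a simple nonperipheral element $c$. If $r>0$ take $c=t_1$, and otherwise take a product of basis elements from $A_1$ and $A_2$. For $T\in\overline\cO$ and $\theta\in\Out(F_n,\A)$ put
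$$|T|=\max_{g\in\C}\|g\|_T,\qquad|\theta|=|\theta^\inv S|=\max_{g\in\C}\|\theta(g)\|_S.$$
We have $|T|>0$, since $F_n$ fixes no point of $T$.

Let $x_k\in\FF$ be the vertex given by $\phi^kS$, and let $\bdy_\pm\phi=\lim_{k\to\pm\infty}x_k$.

\begin{lemma}\label{LemSep}
Let $T_i$ and $T'_i$ be translates of $S$ whose images in $\FF$ converge to $\xi,\xi'\in\bdy\FF$. Then $|T_i|$ and $|T'_i|$ tend to infinity. If there are simple nonperipheral $g_i$ with $\|g_i\|_{T_i}=o(|T_i|)$ and $\|g_i\|_{T'_i}=o(|T'_i|)$, then $\xi=\xi'$.
\end{lemma}

\begin{proof}
After passing to a subsequence, the rescaled trees $T_i/|T_i|$ and $T'_i/|T'_i|$ converge in $\overline\cO$. By Fact~\ref{FactFF}\,(\ref{Bdy}) the limits are arational and represent $\xi$ and $\xi'$. In the limits there are nonperipheral elements of arbitrarily small length, whereas in $T_i$ and $T'_i$ all nonperipheral elements have length at least $1$. This proves the first claim. The second is Fact~\ref{FactFF}\,(\ref{Dual}).
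\end{proof}

The next lemma is a compactness argument of the kind used to prove WPD in \cite{BFu,BFe10}.

\begin{lemma}\label{LemSize}
For each $R$ there are $J$ and $L\ge1$ such that, if $\theta\in\Out(F_n,\A)$ moves both $x_{-J}$ and $x_J$ by at most $R$, then $|\theta|\le L$.
\end{lemma}

\begin{proof}
Otherwise, for each $J$ there are such $\theta$ with $|\theta|$ arbitrarily large. Put $T^\pm_J=\theta^\inv\phi^{\pm J}S$ and $g_J=\theta^\inv(c)$. The length $\|g_J\|_{T^\pm_J}=\|c\|_{\phi^{\pm J}S}$ does not depend on $\theta$. On the other hand $|T^\pm_J|\ge|\theta|/\lambda_J$, where $\lambda_J$ is a bi-Lipschitz constant comparing the length functions of $S$ and $\phi^{\pm J}S$.

We may therefore choose $\theta$, depending on $J$, so that $\|g_J\|_{T^\pm_J}\le|T^\pm_J|/J$ for both signs. In $\FF$ the tree $T^\pm_J$ lies within $R$ of $x_{\pm J}$, so it converges to $\bdy_\pm\phi$. Lemma~\ref{LemSep} gives $\bdy_-\phi=\bdy_+\phi$, which is false.
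\end{proof}

\subsection{A Noetherian lemma}

This is the only place where the hypothesis of trivial restrictions is used.

\begin{lemma}\label{LemNoeth}
For each $L\ge1$ there is $m$ such that, for all $\theta\in\Out(F_n,\A)$, if $|\phi^{-k}\theta\phi^k|\le L$ holds whenever $|k|\le m$, then it holds for all $k\in\Z$.
\end{lemma}

\begin{proof}
\textbf{Parameters.} Suppose that $|\theta|\le L$, and let $\Theta$ represent $\theta$. Consider the axes or fixed points in $S$ of the elements $\Theta(b)$, $b\in B$. Any two are within $L/2$ of each other, since for disjoint ones the translation length of the product is at least twice the distance. By Helly's theorem for trees, some point is within $L/4$ of all of them, and that point is within $\frac12$ of a translate of $v$. After composing $\Theta$ with an inner automorphism, each $\Theta(b)$ is therefore a product of at most $2L+1$ letters.

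Replace each occurrence of a letter from some $A_i$ in these products by a new variable ranging over that $A_i$. Call the resulting family of words a \emph{shape}. There are finitely many shapes, so it suffices to find $m$ for one of them. Its variables range over a product $P=A_{i_1}\times\dots\times A_{i_s}$, and each $u\in P$ defines an endomorphism $\Theta_u$ of $F_n$.

Embed $F_n$ in $SL_2(\Z)$, and give $P\subset\mathbb Q^{4s}$ the induced Zariski topology. The solution set of any equation in the variables, with constants from $F_n$, is closed. By the Hilbert basis theorem, every descending chain of closed sets stabilizes.

\smallskip\textbf{Closed conditions.} Let $\Phi$ represent $\phi$, fix $k\in\Z$ and $g\in\C$, and put $w(u)=\Phi^{-k}\Theta_u\Phi^k(g)$. We claim that $\{u\in P\mid\|w(u)\|_S\le L\}$ is closed.

The element $\Theta_u\Phi^k(g)$ is a fixed word in the $t_j$ and the variables. The automorphism $\Phi^{-k}$ acts on each $A_i$ as conjugation by a constant. So $w(u)$ is given by a fixed cyclic word in \emph{formal letters}, each of which is some $t_j^{\pm1}$, or a word in the variables and constants belonging to a single $A_i$. For given $u$, this cyclic word is reduced by three kinds of moves:
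\begin{itemize}
\item cancel $t_j^{\pm1}$ against an adjacent inverse;
\item merge two adjacent formal letters belonging to the same $A_i$;
\item delete a formal letter whose value at $u$ is $1$.
\end{itemize}
By the normal form theorem for free products, $\|w(u)\|_S\le L$ exactly when some sequence of moves leaves at most $L$ letters. Each move shortens the word, so there are finitely many formal sequences of moves. Each sequence is valid on the solution set of finitely many equations, one for each deletion. Our set is thus a finite union of closed sets, as claimed.

\smallskip
It follows that the sets
$$P_m=\{u\in P\mid\|\Phi^{-k}\Theta_u\Phi^k(g)\|_S\le L\text{ for all }g\in\C\text{ and }|k|\le m\}$$
form a descending chain of closed sets. Choose $m$ at which this chain has stabilized.
\end{proof}

\subsection{WWPD and the projection system}

The following is a form of the WWPD property for $\phi$.

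\begin{lemma}\label{LemWWPD}
For each $R$ there is $M$ such that, if $\theta\in\Out(F_n,\A)$ moves $x_k$ by at most $R$ for all $|k|\le M$, then $\theta$ fixes $\bdy_-\phi$ and $\bdy_+\phi$.
\end{lemma}

\begin{proof}
Take $J,L$ from Lemma~\ref{LemSize} and $m$ from Lemma~\ref{LemNoeth}, and put $M=J+m$. For $|k|\le m$ the element $\phi^{-k}\theta\phi^k$ moves $x_{\pm J}$ by at most $R$, so $|\phi^{-k}\theta\phi^k|\le L$. This inequality therefore holds for all $k$.

The simple nonperipheral element $\theta\phi^k(c)$ then has length at most $L$ in $\phi^kS$, and length $\|c\|_S$ in $\theta\phi^kS$. Letting $k\to\pm\infty$, Lemma~\ref{LemSep} gives $\theta(\bdy_\pm\phi)=\bdy_\pm\phi$.
\end{proof}

What remains is the standard passage from WWPD to the projection axioms \cite{BBF}. Let $\bY$ be the $\Gamma$-orbit of $Y_0=\{\bdy_-\phi,\bdy_+\phi\}$. For $Y\in\bY$ put
$$\ell_Y=\{\theta x_k\mid k\in\Z,\ \theta\in\Gamma,\ \theta Y_0=Y\}.$$
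By the Morse lemma, $\ell_Y$ is uniformly Hausdorff close to each of the quasi-axes $(\theta x_k)_k$ that it contains. Let $d_Y(X,Z)$ be the diameter of the set of closest point projections of $\ell_X\cup\ell_Z$ to $\ell_Y$.

\smallskip\textbf{(P0).} By hyperbolicity there is $R_0$ such that, if $d_{Y_0}(\theta Y_0,\theta Y_0)$ is large, then a correspondingly long string of consecutive points $x_k$ lies within $R_0$ of the quasi-axis $(\theta x_j)_j$. Apply Lemma~\ref{LemWWPD} with $R=2R_0+d(x_0,x_1)$ to obtain $M$. If the projection is large enough then, after multiplying $\theta$ on the left by a power of $\phi$, the string includes all $|k|\le M$.

The loxodromic element $\theta\phi\theta^\inv$ moves each $\theta x_j$ by $d(x_0,x_1)$, so it moves these $x_k$ by at most $R$. It therefore fixes $\bdy_\pm\phi$, and hence $\theta Y_0=Y_0$. So projections between distinct elements of $\bY$ are uniformly bounded.

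\smallskip\textbf{(P1).} If $d_Y(X,Z)$ is large, then by (P0) a geodesic from a point of $\ell_Z$ to its projection on $\ell_X$ passes uniformly close to $\ell_Y$. The projections of $\ell_Z$ and $\ell_Y$ to $\ell_X$ thus come uniformly close, and (P0) bounds $d_X(Y,Z)$.

\smallskip\textbf{(P2).} Fix a geodesic from $\ell_X$ to $\ell_Z$. If $d_Y(X,Z)$ is large, then a long subsegment of this geodesic stays uniformly close to $\ell_Y$. By (P0) the subsegments for distinct $Y$ have uniformly bounded overlap, so there are finitely many such $Y$.

\smallskip
The element $\phi$ twists about $Y_0$ because it is loxodromic, and some element of $\Gamma$ moves $Y_0$ by hypothesis. This proves Theorem~D, and with it Theorem~A. \qed

\begin{thebibliography}{BBFS}\small

\bibitem[Ali]{Ali} E.~Alibegovi\'c, \emph{Translation lengths in $\Out(F_n)$}, Geom. Dedicata 92 (2002).

\bibitem[BBF]{BBF} M.~Bestvina, K.~Bromberg, K.~Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).

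\bibitem[BBFS]{BBFS} M.~Bestvina, K.~Bromberg, K.~Fujiwara, A.~Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019); arXiv:1711.08722.

\bibitem[BBW]{BBW} M.~Bestvina, M.~Bridson, R.~Wade, \emph{On the geometry of the free factor graph for $\Aut(F_N)$}, arXiv:2312.03535.

\bibitem[BF10]{BFe10} M.~Bestvina, M.~Feighn, \emph{A hyperbolic $\Out(F_n)$-complex}, Groups Geom. Dyn. 4 (2010).

\bibitem[BF14]{BFe14} M.~Bestvina, M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014).

\bibitem[BFH]{BFH} M.~Bestvina, M.~Feighn, M.~Handel, \emph{Solvable subgroups of $\Out(F_n)$ are virtually abelian}, Geom. Dedicata 104 (2004).

\bibitem[BFu]{BFu} M.~Bestvina, K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002).

\bibitem[Bro]{Brooks} R.~Brooks, \emph{Some remarks on bounded cohomology}, Ann. of Math. Stud. 97 (1981).

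\bibitem[EF]{EF} D.~Epstein, K.~Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology 36 (1997).

\bibitem[Fuj]{Fuj} K.~Fujiwara, \emph{The second bounded cohomology of a group acting on a Gromov-hyperbolic space}, Proc. London Math. Soc. 76 (1998).

\bibitem[GaL]{GaL} D.~Gaboriau, G.~Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ec. Norm. Sup\'er. 28 (1995).

\bibitem[GeH]{GeH} A.~Genevois, C.~Horbez, \emph{Acylindrical hyperbolicity of automorphism groups of infinitely-ended groups}, J. Topol. 14 (2021); arXiv:2002.01388.

\bibitem[Ger]{Ger} S.~Gersten, \emph{On Whitehead's algorithm}, Bull. Amer. Math. Soc. 10 (1984).

\bibitem[Gro]{Gro} M.~Gromov, \emph{Hyperbolic groups}, in Essays in group theory, Springer, 1987.

\bibitem[Gub]{Guba} V.~Guba, \emph{Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems}, Mat. Zametki 40 (1986).

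\bibitem[GH19]{GH19} V.~Guirardel, C.~Horbez, \emph{Algebraic laminations for free products and arational trees}, Math. Ann. 375 (2019); arXiv:1709.05664.

\bibitem[GH22]{GH22} V.~Guirardel, C.~Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. 26 (2022); arXiv:1901.05046.

\bibitem[GHL]{GHL} V.~Guirardel, C.~Horbez, J.~L\'ecureux, \emph{Cocycle superrigidity from higher rank lattices to $\Out(F_N)$}, J. Mod. Dyn. 18 (2022); arXiv:2005.07477.

\bibitem[HM1]{HMI} M.~Handel, L.~Mosher, \emph{Hyperbolic actions and 2nd bounded cohomology of subgroups of $\Out(F_n)$. Part I: Infinite lamination subgroups}, arXiv:1511.06913.

\bibitem[HM2]{HMII} M.~Handel, L.~Mosher, \emph{Hyperbolic actions and 2nd bounded cohomology of subgroups of $\Out(F_n)$. Part II: Finite lamination subgroups}, arXiv:1702.08050.

\bibitem[HM3]{HMW} M.~Handel, L.~Mosher, \emph{Second bounded cohomology and WWPD}, arXiv:1901.01301.

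\bibitem[HM4]{HMR} M.~Handel, L.~Mosher, \emph{Relative free splitting and free factor complexes I: Hyperbolicity}, arXiv:1407.3508.

\bibitem[HM5]{HMS} M.~Handel, L.~Mosher, \emph{Subgroup decomposition in $\Out(F_n)$}, Mem. Amer. Math. Soc. 264 (2020).

\bibitem[Hor]{Hor} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem[HW]{HW} C.~Horbez, R.~Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1901.07433.

\bibitem[HO]{HO} M.~Hull, D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).

\bibitem[MM]{MM} S.~Matsumoto, S.~Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985).

\bibitem[Mon]{Monod} N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

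\bibitem[Sta]{St} J.~Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric group theory down under, de Gruyter, 1999.

\bibitem[Whi]{Wh} J.~H.~C.~Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. 41 (1936).

\end{thebibliography}

\end{document}
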